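# Permanent Stability and Ballistic Transport in Many-Body Systems of Kicked Rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the accelerator modes of periodically kicked interacting rotors are surrounded by a positive volume of orbits that never escape. This holds for every number $N$ of particles, for infinite-range and nearest-neighbor interactions, for kick strengths unbounded from above, and for almost all parameters at which the mode is linearly stable. No weak-coupling assumption is made. Consequently, the dynamics is nonergodic and the mean kinetic energy of an ensemble around the mode grows exactly quadratically in time. Conversely, a single unstable direction reduces the trapped volume to zero. The resonances forced by the symmetry of the interaction obstruct the usual Kolmogorov-Arnol'd-Moser argument, and we overcome them by breaking the symmetry in a finite hierarchy of steps.

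---

Periodically kicked interacting rotors are a basic model of heating in closed many-body systems [1–3]. At strong kicking, their momenta are expected to diffuse, so that the kinetic energy grows linearly in time. It is natural to ask whether a positive fraction of phase space can avoid this fate when the number $N$ of particles is large.

For $N=1$, the exceptions are well known [4]. An accelerator mode (AM) is an orbit whose momentum increases by a multiple of $2\pi$ at each kick. A stable AM is generically enclosed by Kolmogorov-Arnol'd-Moser (KAM) curves, and the whole island inside them is accelerated with it.

For $N>1$, Rajak and Dana [5] showed that *linearly* stable AMs exist for all $N$ and for arbitrarily large kick strength. In simulations with $N=4$, they observed a zone of orbits trapped for $10^5$ kicks, together with superdiffusion. They also reported such a zone when the AM is only partially stable. Later simulations found that coupling can suppress anomalous transport [6]. Does a positive volume of orbits follow the AM forever? Is partial stability enough for this? What is the asymptotic growth law of the energy?

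The general theorems on tori near elliptic points do not answer these questions. They assume nonresonant frequencies [7,8], whereas here $N-1$ frequencies coincide for infinite-range interactions, and frequencies coincide in pairs on a ring. Perturbing $N$ independent islands requires a coupling below an $N$-dependent threshold. Other many-particle constructions use decaying masses [9] or a high-energy limit [10]. The closest results concern the symmetric normal forms of autonomous Fermi-Pasta-Ulam and Klein-Gordon rings [11–13].

In this Letter, we answer the three questions rigorously, for every $N\ge2$ and throughout the stability region, up to a null set of parameters. We study the map of Ref. [5],

$$
\begin{aligned}
p_j(s+1)&=p_j(s)+K\sin\phi_j(s)+\eta\sum_i g_{ij}\sin[\phi_j(s)-\phi_i(s)],\\
\phi_j(s+1)&=\phi_j(s)+p_j(s+1)\quad \mathrm{mod}(2\pi).
\end{aligned}\tag{1}
$$

Here $g_{ij}=1/N$ in the infinite-range case, and $g_{ij}=\delta_{i,j+1}+\delta_{i,j-1}$, with indices mod $N$, in the nearest-neighbor case. The coupling $\eta$ may have either sign.

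Fix an integer $w\ge1$ and put $F=2\pi w$. The AM is the orbit $\phi_j=\phi$, $p_j=Fs$, where $K\sin\phi=F$. We use the parameter $\kappa=-K\cos\phi$, so that $K=\sqrt{F^2+\kappa^2}$ is unbounded as $w$ increases. In the frame moving with the AM, Eq. (1) is a symplectic map $M$ fixing the origin. The displacements $x_j=\phi_j-\phi$ obey

$$
x(s+1)-2x(s)+x(s-1)=-\nabla U(x(s)),\tag{2}
$$

$$
U=\sum_j[\kappa(1-\cos x_j)+F(x_j-\sin x_j)]+\eta\sum_{i<j}g_{ij}\cos(x_i-x_j).
$$

The Hessian $\Lambda$ of $U$ at $0$ has eigenvalues $\kappa-\eta\ell_k$, $k=0,\dots,N-1$. In the infinite-range case, $\ell_0=0$ and all other $\ell_k$ equal $1$. In the nearest-neighbor case, $\ell_k=4\sin^2(\pi k/N)$. The traces found in Ref. [5] are $\tau_k=2-\kappa+\eta\ell_k$, and full linear stability holds in the convex region

$$
\mathcal S=\{(\kappa,\eta):\ 0<\kappa-\eta\ell_k<4\ \text{ for all }k\}.\tag{3}
$$

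This region does not shrink to zero as $N\to\infty$. We define the *trapped zone* $Z_\delta$ as the set of initial conditions with $|x_j(s)|\le\delta$ and $|p_j(s)-Fs|\le\delta$ for all $j$ and all $s\ge0$.

**Theorem 1.** *Let $N\ge2$ and $w\ge1$, in either interaction case. For almost every $(\kappa,\eta)\in\mathcal S$ and every $\delta>0$, the zone $Z_\delta$ has positive $2N$-dimensional volume. It contains a positive-volume union of $N$-dimensional tori on which an iterate of $M$ is quasiperiodic.*

**Theorem 2.** *If $|\tau_k|>2$ for some $k$, then $Z_\delta$ has zero volume for all small $\delta$.*

Thus, for almost all parameters, every neighborhood of the AM traps a positive volume if and only if the AM is fully stable. Since a countable union of null sets is null, one exceptional set serves for all $N$ and $w$.

Theorem 1 is our main result and is proved in the Supplemental Material. The idea is most easily seen in the infinite-range case. We split the synchronized particles into two clusters that oscillate against each other. The internal motion of each cluster is again described by a resonant quartic Hamiltonian of the same type, with new coefficients. We then split the clusters in turn, at smaller amplitudes, until no resonance is left. The main task is to show that an elliptic splitting is always available and that the final integrable system has nondegenerate twist. The limiting procedure uses rescaled iterates, as in Ref. [14]. Successive splitting of clusters also appears, in the gravitational problem, in Ref. [15].

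Theorem 2 follows from the center-stable manifold theorem [16]. An orbit that stays near a fixed point for all $s\ge0$ lies on its local center-stable manifold. This is a $C^1$ disk, and it has positive codimension when some $|\tau_k|>2$.

In the infinite-range case, the radius can be made explicit. Suppose that $\kappa,\eta>0$, $\delta<\pi/4$, and

$$
c_0=\eta\cos2\delta-\kappa-F\delta>0.\tag{4}
$$

On $Z_\delta$, the mean value theorem shows that each difference $D=x_i-x_j$ satisfies $D(s+1)+D(s-1)=[2+c(s)]D(s)$ with $c(s)\ge c_0$. Hence $|D(s+1)|+|D(s-1)|\ge(2+c_0)|D(s)|$. The bounded convex sequence $|D(s)|$ converges, and this inequality forces its limit to vanish. All trapped orbits therefore synchronize. By Poincaré recurrence, almost every point of $Z_\delta$ is already synchronized, so $Z_\delta$ is null.

Condition (4) holds with $\delta=0.1$ for the partially stable example in Fig. 3 of Ref. [5], where $w=1$, $\kappa=0.04$, and $\eta=1$. The two initial grids used there contain $25$ and $49$ exactly synchronized points, and the reported zones contain $24$ and $51$ points. This suggests that those zones are the one-particle island inside the synchronized plane.

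We now turn to transport. Let $E_{\rm K}(s)=\langle\sum_jp_j^2(s)/2\rangle$, where the average is over an initial probability density $\varrho$ with $E_{\rm K}(0)<\infty$.

**Corollary.** *For the parameters of Theorem 1, the map (1) on the $2N$-torus is not ergodic. If $\varrho>0$ near the AM, then the following limit exists, is finite, and satisfies*

$$
\lim_{s\to\infty}\frac{E_{\rm K}(s)}{s^2}\ \ge\ 2\pi^2w^2N\int_{Z_\delta}\varrho\ >0 .\tag{5}
$$

Indeed, for small $\delta$ the set $Z_\delta$ is forward invariant and has positive but not full measure. The kick is a bounded function on the torus, so Birkhoff's ergodic theorem gives a bounded limit of $p(s)/s$ almost everywhere. On $Z_\delta$, each component of this limit equals $2\pi w$. Dominated convergence then gives Eq. (5).

In conclusion, we have upgraded the linear stability of many-body AMs to permanent trapping of a positive volume, for any number of particles and at couplings that do not decrease with that number. The superdiffusion exponent is exactly $2$. The tori do not isolate the AM, and we do not exclude the escape of other nearby orbits. Our proof also gives no useful lower bound on the trapped volume as $N\to\infty$. This volume limits how early the law (5) can be guaranteed to set in, and estimating it remains open.

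## Supplemental Material

We prove Theorem 1. Canonical complex variables obey $\dot z=-i\,\partial h/\partial\bar z$, so $|z_j|^2$ is an action. We write $X_h$ for the vector field of $h$ and $\Phi_h$ for its time-one map. Remainders and limits are understood with all derivatives, uniformly on compact sets. We repeatedly use the fact that a meromorphic function on $\mathcal S$ that is not identically zero is nonzero almost everywhere.

### A. Construction common to both cases

**Reduction to a twist map.** We use the KAM theorem for maps [17] in the following form. Let $T$ be an invertible symmetric $N\times N$ matrix and $B\subset\mathbb R^N$ a closed ball. For some $r$, the map $(\theta,I)\mapsto(\theta+TI,I)$ on $\mathbb T^N\times B$ has an open $C^r$ neighborhood in which every smooth exact symplectic map has quasiperiodic invariant $N$-tori of positive total volume.

Call a map *good* if one of its iterates lies in such a neighborhood, in a chart that is symplectic up to a constant factor. Call $h$ good if $\Phi_h$ is good. Goodness is an open property, and every nondegenerate quadratic form in $N$ actions is good.

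If $M$ is good, the KAM theorem applies to the relevant iterate. Exactness is automatic, because $M$ preserves the action of loops in $\mathbb R^{2N}$ and the iterate, being close to a twist map, preserves their homotopy classes in the chart.

**Lemma 1.** *Let $h$ be good, with complete flow. Let $R$ rotate the complex variables and shift the angles by constant amounts, preserving $h$. If*

$$
f_\varepsilon=R\circ\big(\mathrm{id}+\varepsilon^2X_h+O(\varepsilon^3)\big),
$$

*then $f_\varepsilon$ is good for a sequence $\varepsilon\to0$. All the intermediate iterates involved stay in a fixed compact set.*

*Proof.* Choose integers $q\to\infty$ with $R^q\to\mathrm{id}$, and set $\varepsilon^2=1/q$. Since $R$ preserves $X_h$, the map $R^{-q}f_\varepsilon^q$ is a composition of $q$ maps of the form $\mathrm{id}+X_h/q+O(q^{-3/2})$. This Euler scheme stays bounded and converges to $\Phi_h$. Hence $f_\varepsilon^q\to\Phi_h$, and openness gives the claim. ∎

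**The quartic normal form.** Put $d(\vartheta)=2-2\cos\vartheta$, and define $\omega_k\in(0,\pi)$ by $d(\omega_k)=\kappa-\eta\ell_k$.

For almost all parameters, $2\pi$ and the distinct frequencies are rationally independent. To see this, suppose that $\sum n_k\omega_k$, summed over distinct $\ell_k$, is constant on $\mathcal S$. Differentiate at $\eta=0$, once in $\kappa$ or $j$ times in $\eta$. Since $d^{-1}$ is not a polynomial, this gives $\sum n_k\ell_k^j=0$ for all $j\ge0$. By the Vandermonde determinant, all $n_k$ vanish.

Birkhoff normalization [18] therefore gives $M=R\circ\Phi_h+O(|z|^4)$. Here $R$ is the linear rotation, and $h$ is a quartic that conserves the total action of each eigenspace of $\Lambda$.

To compute $h$, write the linear motion as $x^{(1)}=\sum_ku_ke^{-i\omega_ks}\mathbf e_k+\text{c.c.}$, with orthonormal eigenvectors $\mathbf e_k$. The canonical variables are $z_k=\sqrt{2\sin\omega_k}\,u_k$. We claim that

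$$
h=\Big\langle U_4(x^{(1)})-\frac{F^2}{8}\,(x^{(1)})^2\cdot G\,(x^{(1)})^2\Big\rangle .\tag{SM1}
$$

Here $U_4$ is the quartic part of $U$, squares are componentwise, and the brackets denote the time average. The operator $G$ acts on a harmonic of frequency $\vartheta$ as $[\Lambda-d(\vartheta)]^{-1}$.

To verify this, insert $x=x^{(1)}+x^{(2)}+x^{(3)}+\cdots$, expanded in the normal coordinates, into Eq. (2). Second order gives $x^{(2)}=-\tfrac F2G(x^{(1)})^2$. At third order, project on mode $k$ and frequency $\omega_k$. The term $x^{(3)}$ drops out, and the second difference contributes $-\partial h/\partial\bar u_k$. The force $-\nabla U_4-Fx^{(1)}x^{(2)}$ contributes minus the same derivative of the right side of (SM1). This proves the claim.

After the scaling $z\to\varepsilon z$, Lemma 1 applies to $M$, and the resulting orbits stay within $O(\varepsilon)$ of the AM. *It thus suffices to prove that $h$ is good for almost all parameters.*

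**Splitting.** Consider a Hamiltonian that is a sum of a quadratic form in actions and of *blocks*. A block is a quartic $k(z)$ invariant under $z\to e^{i\theta}z$, whose variables enter the other terms only through the total action $Q=|z|^2$.

Let $v$ be a critical point of $k$ on the unit sphere. The formula

$$
z=e^{-i\theta}\big(\sqrt{Q-|\zeta|^2}\,v+\zeta\big),\qquad \zeta\perp v,
$$

defines canonical variables $(\theta,Q,\zeta)$. In them, $k=Q^2g(\zeta/\sqrt Q)$, with Taylor expansion $g=g_0+g_2+g_3+g_4+\cdots$.

Suppose that a linear canonical change $\zeta\to u$ gives $g_2=\sum\nu_j|u_j|^2$. Assign to a monomial $u^a\bar u^b$ the frequency $\nu\cdot(a-b)$, and suppose that no monomial of $g_3$ has frequency zero. The quartic Birkhoff normal form of $g$ is then

$$
\bar g=\langle g_4\rangle+\sum_{\vartheta>0}\frac1\vartheta\sum_j\Big(\Big|\frac{\partial g_{3,\vartheta}}{\partial\bar u_j}\Big|^2-\Big|\frac{\partial g_{3,\vartheta}}{\partial u_j}\Big|^2\Big).\tag{SM2}
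$$

Here $g_{3,\vartheta}$ is the part of frequency $\vartheta$, and $\langle g_4\rangle$ is the part of frequency zero. The summand is unchanged under $\vartheta\to-\vartheta$.

Replacing each normalizing generator $W(u)$ by $QW(u/\sqrt Q)$ preserves $Q$ and gives, near $Q=1$,

$$
k=g_0Q^2+Q\sum_j\nu_j|u_j|^2+\bar g(u)+O(|u|^5).\tag{SM3}
$$

Now set $Q=1+\varepsilon^2I$, scale the other actions by $\varepsilon^2$, and scale all complex variables by $\varepsilon$. Up to a constant, the rescaled Hamiltonian is $L+\varepsilon^2h'+O(\varepsilon^3)$. The Hamiltonian $h'$ is the original one with $k$ replaced by the first three terms of (SM3), and with $Q$ renamed $I$. The term $L$ is linear in the actions and commutes with $h'$. By Lemma 1, *the original Hamiltonian is good if $h'$ is good*. We call this step *splitting along $v$*, and we keep the name $Q$ for the new action.

**Resolutions.** A *resolution* of a block is a finite sequence of splittings that turns it into a quadratic form in actions, one of which is its total action $Q$. Let $\Delta$ be the determinant of this form, and $\Delta^\circ$ the minor obtained by deleting $Q$. Call the resolution *regular* if $(\Delta,\Delta^\circ)\ne(0,0)$, and then put

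$$
\psi=\Delta/\Delta^\circ\in\mathbb R\cup\{\infty\}.
$$

When $\psi$ is finite, eliminating the other actions leaves $\psi Q^2$. Replacing $k$ by $ak+bQ^2$ with $a\ne0$ preserves regularity and replaces $\psi$ by $a\psi+b$.

**Lemma 2.** *Let $k_1,k_2$ be blocks with regular resolutions, and let $\nu_1\nu_2\neq0$.*

*(i) If a splitting produces $g_0Q^2+\nu_1QQ_1+k_1$, the resulting resolution is regular.*

*(ii) If it produces $g_0Q^2+Q(\nu_1Q_1+\nu_2Q_2)+2tQ_1Q_2+k_1+k_2$, the resulting resolution is regular unless $\psi_1,\psi_2$ are finite and*

$$
\psi_1/\nu_1^2=\psi_2/\nu_2^2=t/(\nu_1\nu_2).\tag{SM4}
$$

*Proof.* In case (i), $\Delta^\circ=\Delta_1$ and $\Delta=g_0\Delta_1-\nu_1^2\Delta_1^\circ/4$, which cannot both vanish. In case (ii),

$$
\begin{aligned}
\Delta^\circ&=\Delta_1\Delta_2-t^2\Delta_1^\circ\Delta_2^\circ,\\
\Delta&=g_0\Delta^\circ-\tfrac14\big(\nu_1^2\Delta_1^\circ\Delta_2+\nu_2^2\Delta_1\Delta_2^\circ-2t\nu_1\nu_2\Delta_1^\circ\Delta_2^\circ\big).
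\end{aligned}\tag{SM5}
$$

Suppose both vanish. If $\Delta_1^\circ=0$, the first equation gives $\Delta_2=0$, and the second then gives $\Delta_1\Delta_2^\circ=0$, contradicting regularity. The case $\Delta_2^\circ=0$ is symmetric. Thus both $\psi_i$ are finite. The two numbers $\psi_i/\nu_i^2$ then have mean $t/(\nu_1\nu_2)$ and product equal to the square of this mean, which is (SM4). ∎

### B. Infinite-range case

On $V_m=\{z\in\mathbb C^m:\sum z_j=0\}$, define

$$
Q=\sum|z_j|^2,\qquad P=\sum|z_j|^4,\qquad S=\sum z_j^2 .
$$

**Proposition.** *For every $m\ge2$ and every transcendental real $\gamma$, the block $P+\gamma|S|^2$ on $V_m$ has a regular resolution with $\psi\in\mathbb Q(\gamma)\cup\{\infty\}$.*

We first compute one splitting, then prove the Proposition by induction, and finally apply it to the map.

**One splitting.** Divide the indices into clusters of sizes $n_1\le n_2$. Let $v\in V_m$ be a real unit vector taking the value $e_i$ on cluster $i$. Then $\zeta=(\zeta^{(1)},\zeta^{(2)})\in V_{n_1}\oplus V_{n_2}$.

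Write $\zeta=\xi+i\chi$, $X_i=|\xi^{(i)}|^2$, $Y_i=|\chi^{(i)}|^2$, and $\sigma=\sum v_j^4$. With $r^2=1-|\zeta|^2$, we have

$$
|re+\zeta_j|^2=r^2e^2+2re\xi_j+|\zeta_j|^2,\qquad S=1-2|\chi|^2+2i\,\xi\cdot\chi .
$$

Expanding gives $g_0=\sigma+\gamma$, no linear term, and

$$
\begin{aligned}
g_2&=-2\sum_i(A_iX_i+B_iY_i),\qquad A_i=\sigma-3e_i^2,\quad B_i=\sigma-e_i^2+2\gamma,\\
g_3&=4\sum_jv_j\,\xi_j|\zeta_j|^2,\\
g_4&=P(\zeta)+\Big[\sigma|\zeta|^4-|\zeta|^2\sum_ie_i^2(6X_i+2Y_i)+4\gamma\big(|\chi|^4+(\xi\cdot\chi)^2\big)\Big].
\end{aligned}\tag{SM6}
$$

Suppose that $y_i=B_i/A_i>0$ for each cluster with $n_i\ge2$, and put $\lambda_i=\sqrt{y_i}$. The canonical change $\zeta^{(i)}=\lambda_i^{1/2}\,\mathrm{Re}\,u+i\lambda_i^{-1/2}\,\mathrm{Im}\,u$ gives the single frequency $\nu_i=-2A_i\lambda_i\neq0$ in that cluster.

Drop the cluster index, let $Q,P,S$ now refer to $u$, and put $C_\pm=(\lambda\pm\lambda^{-1})/2$. Then

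$$
|\zeta_j|^2=C_+|u_j|^2+C_-\mathrm{Re}\,u_j^2,\quad X=\tfrac\lambda2(Q+\mathrm{Re}\,S),\quad Y=\tfrac1{2\lambda}(Q-\mathrm{Re}\,S),\quad \xi\cdot\chi=\tfrac12\mathrm{Im}\,S,
$$

$$
g_3=e\sqrt\lambda\sum_j\big[(2C_++C_-)u_j^2\bar u_j+C_-u_j^3+\text{c.c.}\big].
$$

The cubic frequencies are $\pm\nu$ and $\pm3\nu$. In (SM2), the gradients must be projected on $V_n$. The projections of $(u_j^2)$ and $(|u_j|^2)$ have squared norms $P-|S|^2/n$ and $P-Q^2/n$.

Using $\sigma=A+3e^2$ and $2\gamma=A(y-1)-2e^2$, we find that the cluster contributes $aP+bQ^2+c|S|^2$ to $\bar g$, where

$$
\begin{aligned}
4y\,a&=\tfrac12(3y^2+2y+3)+\frac{3e^2}{A}(5y^2+2y+1),\\
4y\,b&=\big[A(y^2+4y-1)-e^2(3y^2+2y+3)\big]-\frac{2e^2}{nA}(3y+1)^2,\\
4y\,c&=\big[\tfrac12(A-e^2)(y-1)(3y+1)-2e^2(y+1)\big]+\frac{e^2}{nA}(3y^2+6y-1).
\end{aligned}\tag{SM7}
$$

The square brackets come from the square bracket in (SM6), and the last term in each line comes from $g_3$. If $\nu_1^2\ne\nu_2^2$, the only other term in $\bar g$ is $2tQ_1Q_2$, with

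$$
2t\lambda_1\lambda_2=\tfrac12\big[\sigma(y_1+1)(y_2+1)-e_1^2(3y_1+1)(y_2+1)-e_2^2(3y_2+1)(y_1+1)\big]+2\gamma .\tag{SM8}
$$

Let $\rho$ be the size of the cluster considered divided by the size of the other one. Then

$$
e^2=\frac1{\rho m},\qquad \sigma=(\rho^2-\rho+1)e^2,\qquad A=(\rho-2)(\rho+1)e^2,\qquad \frac1n=(\rho+1)e^2 .
$$

Substitution in (SM7) gives

$$
a=\frac{\alpha(y)}{8(\rho-2)(\rho+1)y},\qquad \gamma'\equiv\frac ca=\frac{\beta(y)}{n\,\alpha(y)},\tag{SM9}
$$

where

$$
\begin{aligned}
\alpha&=\rho(\rho-1)(3y^2+2y+3)+8y(3y+1),\\
\beta&=3(\rho^3-3\rho^2-\rho+8)y^2-2(\rho^3-3\rho^2+\rho-4)y-\rho(\rho^2-3\rho+3).
\end{aligned}
$$

We need two properties of these polynomials.

*For $\rho>1$, they are coprime quadratics.* Indeed, $\alpha>0$ for real $y$ outside $(-\tfrac13,0)$. The leading coefficient of $\beta$ is $3[(\rho-2)^2(\rho+1)+4-\rho]>0$, while $\beta(0)<0$ and $\beta(-\tfrac13)=-8\rho/3<0$. Both zeros of $\beta$ are thus real and lie where $\alpha>0$.

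*For $\rho<1$, their ratio is nonconstant.* Its values at $y=0$ and $y=-\tfrac13$ differ by the factor $(\rho^2-3\rho+3)/3\ne1$.

Since $y$ is a nonconstant rational affine function of $\gamma$, it follows that for $\rho\ne1,2$ we have $a\ne0$ and $\gamma'$ is again transcendental.

**Proof of the Proposition.** For $m=2$, the block is $(\gamma+\tfrac12)Q^2$.

For $m=3$, we have $P=Q^2/3+|S|^2/6$. In circular coordinates $z_\pm$ on $V_3\cong\mathbb C^2$, $S=2z_+z_-$. The block is then

$$
(\gamma+\tfrac12)Q^2-(\gamma+\tfrac16)(|z_+|^2-|z_-|^2)^2,
$$

which is regular with $\psi=\gamma+\tfrac12$.

Let $m\ge4$, and note that

$$
B_1\le B_2=\frac{n_2-n_1}{n_1m}+2\gamma .
$$

In each of the following cases, $\psi\in\mathbb Q(\gamma)\cup\{\infty\}$ follows from the determinant formulas of Lemma 2, because $g_0$, $\nu_i^2$, $t^2$, and $t\nu_1\nu_2$ belong to $\mathbb Q(\gamma)$. Only regularity has to be checked.

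*Case 1: $2\gamma>-(m-2)/m$.* Take $n_1=1$. The other cluster has $\rho=m-1\ge3$, so $A_2>0$ and $B_2>0$. The induction hypothesis and Lemma 2(i) apply.

*Case 2: $2\gamma<-(m-2)/m$ and $m\ne4,6$.* Take $n_1=\lfloor m/3\rfloor+1$. Checking the three residues of $m$ mod $3$ shows that $\rho=n_2/n_1$ satisfies

$$
5/4\le\rho<2 .
$$

All $A_i$ and $B_i$ are negative, so the splitting is elliptic. Also $\nu_1^2\ne\nu_2^2$, since $\nu_i^2=4A_iB_i$ are affine in $\gamma$ with different slopes. By induction, both new blocks have regular resolutions. It remains to exclude (SM4).

Suppose that (SM4) holds. Then

$$
\psi_2=\frac{A_2}{A_1}\,\frac{t\lambda_1\lambda_2}{y_1},\qquad \psi_2=b_2+a_2f(\gamma_2'),
$$

where $f$ is a rational function with rational coefficients. Because $\gamma$ is transcendental, the equality of these two expressions is an identity of rational functions of $y=y_2$.

The affine function $y_1$ vanishes at

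$$
y_*=\frac{\rho-1}{\rho-2}\le-\frac13 ,
$$

where $\alpha(y_*)>0$. At this point, Eq. (SM8) gives

$$
2t\lambda_1\lambda_2=\frac{e_2^2}{2}\big[\rho-2-(\rho+2)y_*\big]=\frac{e_2^2(6-5\rho)}{2(\rho-2)}\ne0 .
$$

Using (SM7) and (SM9), the identity therefore takes the form

$$
f\Big(\frac{\beta(y)}{n_2\alpha(y)}\Big)=\frac{\Pi(y)}{(y-y_*)\,\alpha(y)},\qquad \deg\Pi\le3,\quad \Pi(y_*)\ne0 .\tag{SM10}
$$

On the Riemann sphere with the zeros of $\alpha$ removed, the right side has exactly one pole, and it is simple. However, $\beta/\alpha$ has degree two, and its fiber through $y_*$ contains no zero of $\alpha$. If the left side has a pole at $y_*$, it has at least two poles in this fiber, counted with multiplicity. This contradiction proves regularity.

*Case 3: $m=4$ and $\gamma<-\tfrac14$.* Use the orthonormal basis $\tfrac12(1,1,-1,-1)$, $\tfrac12(1,-1,1,-1)$, $\tfrac12(1,-1,-1,1)$, and let $\tilde P$ be the sum of the fourth powers of the moduli of the new coordinates. Then $P=(2Q^2+|S|^2-2\tilde P)/4$, so the block is

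$$
\tfrac12Q^2-\tfrac12\big(\tilde P+\tilde\gamma|S|^2\big),\qquad \tilde\gamma=-2\gamma-\tfrac12>0,
$$

on the unconstrained space $\mathbb C^3$. Split along a coordinate axis. Equations (SM6) and (SM7) hold for the remaining coordinates with $e=0$, $\sigma=A=1$, and $y=1+2\tilde\gamma>1$. They give $a>0$ and $c>0$, so the step can be repeated, after which one mode remains. Lemma 2(i) gives regularity.

*Case 4: $m=6$ and $\gamma<-\tfrac13$.* Take $n_1=n_2=3$. Both clusters have $e^2=\tfrac16$, $A=-\tfrac13$, and $y=-6\gamma>0$. Their frequencies coincide, so $\bar g$ is a single block $k_1$ on $V_3\oplus V_3$. The square brackets in (SM7) now multiply $(Q_1+Q_2)^2$ and $|S_1+S_2|^2$, and the other terms act on each cluster separately.

The coefficients of $48y\,k_1$ are polynomials in $y$, and at $y=0$ this quartic equals

$$
2(Q_1-Q_2)^2+|S_1-S_2|^2 .\tag{SM11}
$$

For every $y$, in circular coordinates $u_{i\pm}$, the block $k_1$ is a quadratic form in the four actions plus a multiple of $u_{1+}u_{1-}\bar u_{2+}\bar u_{2-}+\text{c.c.}$ Split it along $u_{1+}$. The new quadratic part is diagonal, the new cubic part is one monomial and its conjugate, and the new normal form depends only on actions.

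We need the cubic frequency and the minor $\Delta^\circ$ to be nonzero. These are rational functions of the transcendental number $y$, so it suffices to check them for (SM11). Put $J=|u_{1-}|^2$ and $J'=|u_{2+}|^2-|u_{2-}|^2$. Then

$$
g_2=4J-8Q_2,\qquad g_3=-4(u_{1-}\bar u_{2+}\bar u_{2-}+\text{c.c.}).
$$

The cubic frequency is $20$, and (SM2) gives

$$
\bar g=-4J^2-\tfrac{16}5JQ_2+\tfrac{44}5Q_2^2-\tfrac45J'^2 .
$$

This form is nondegenerate. Lemma 2(i) completes the induction. ∎

**Application to the map.** Put $\kappa'=\kappa-\eta$, $d(\omega)=\kappa$, and $d(\Omega)=\kappa'$. The region $\mathcal S$ is the square $0<\kappa,\kappa'<4$. Write

$$
x_j^{(1)}=u_0e^{-i\omega s}+u_je^{-i\Omega s}+\text{c.c.},\qquad (u_j)\in V_N .
$$

The canonical variables differ from these by one constant factor for each frequency, which does not affect the conditions below. Equation (SM1) gives

$$
h=b_0|u_0|^4+b_1|u_0|^2Q+bQ^2+aP+c|S|^2 .\tag{SM12}
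$$

With

$$
\mathcal A(\kappa)=-\frac14\Big[\kappa+\frac{F^2(5-2\kappa)}{\kappa(3-\kappa)}\Big],
$$

the coefficients are

$$
b_0=N\mathcal A(\kappa),\qquad a=\mathcal A(\kappa'),\qquad b=\frac{\eta}{2N}\Big(1+\frac{F^2}{\kappa\kappa'}\Big),
$$

$$
c=\frac{\eta}{4N}\Big[1+\frac{F^2}{(\kappa-d(2\Omega))(\kappa'-d(2\Omega))}\Big],
$$

$$
b_1=-\kappa-F^2\Big[\frac1\kappa+\frac1{\kappa'-d(\omega+\Omega)}+\frac1{\kappa'-d(\omega-\Omega)}\Big].
$$

The function $\mathcal A$ changes sign on $(\tfrac52,3)$, so it has a zero $\kappa_0$ there. On the line $\kappa=\kappa_0$, both $c$ and $b_1$ have a pole at $\Omega=\omega/2$. At that point $\kappa'<2$, so $a$ is finite and nonzero. Hence $\gamma=c/a$ and $b_1$ are nonconstant on this line.

In particular, for almost all parameters, $ab_0\neq0$ and $\gamma$ is transcendental. Apply the Proposition. The determinant of the final quadratic form in all $N$ actions is a nonzero multiple of

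$$
b_0(a\Delta+b\Delta^\circ)-\tfrac14b_1^2\Delta^\circ .
$$

If $\Delta^\circ=0$, this is nonzero by regularity. Otherwise, we need

$$
b_0\,[a f(\gamma)+b]-\tfrac14b_1^2\ne0,\tag{SM13}
$$

where $f$ is one of the countably many rational functions with rational coefficients. For each such $f$, the left side is meromorphic on $\mathcal S$. At generic points of the line $\kappa=\kappa_0$, it equals $-b_1^2/4\ne0$. Thus (SM13) holds almost everywhere, for all $f$ simultaneously, and $h$ is good.

### C. Nearest-neighbor case

Use Fourier modes with wave numbers $q_k=2\pi k/N$ and actions $I_k=|z_k|^2$. Only $\omega_k$ and $\omega_{-k}$ coincide. A monomial $z_kz_l\bar z_{k'}\bar z_{l'}$ of $h$ must satisfy $k+l\equiv k'+l'$ and, after reordering, $k'\equiv\pm k$ and $l'\equiv\pm l$. Hence $h$ is a quadratic form in the actions, plus, for even $N$, multiples of

$$
z_kz_l\bar z_{-k}\bar z_{-l}+\text{c.c.},\qquad 0<k\le l,\quad k+l=N/2 .\tag{SM14}
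$$

The coefficients are meromorphic on $\mathcal S$ and regular at $\eta=0$ for $\kappa\ne3$. At $\eta=0$, Eq. (SM1) reduces to $\mathcal A(\kappa)$ times the part of the on-site sum $\sum_j|u_j|^4$ consisting of these same monomials. Up to a factor that is nonzero for generic $\kappa$, its action part is

$$
2\Big(\sum_kI_k\Big)^2-\sum_kI_k^2 ,\tag{SM15}
$$

and each term (SM14) with $k\ne l$ has coefficient $4$. The limit $\eta=0$ is used only to show that certain meromorphic functions do not vanish identically.

*Odd $N$, and $N=2$.* There are no terms (SM14). The matrix of (SM15) is congruent to the identity mod $2$, so its determinant is odd. (A similar parity argument appears in Ref. [12].) The twist determinant is therefore nonzero almost everywhere.

*Even $N\ge6$.* Regard all of $h$ as one block, and split it along the traveling wave $k=1$. The quadratic part $g_2=\sum_{k\neq1}\nu_kI_k$ is diagonal, so this splitting is always elliptic.

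Let $G_k(\vartheta)=[\kappa-\eta\ell_k-d(\vartheta)]^{-1}$. For $2\le k\le N/2-2$, Eq. (SM1) shows that the coefficient of $|u_1|^2|u_{\pm k}|^2$ is a term independent of the sign, plus

$$
-\frac{F^2}N\big[G_{1\pm k}(\omega_1+\omega_k)+G_{1\mp k}(\omega_1-\omega_k)\big].
$$

Since $\ell_{1+k}-\ell_{1-k}=4\sin q_1\sin q_k$, we obtain

$$
\nu_k-\nu_{-k}=-\frac{\eta F^2\sin q_1\sin q_k}{N\kappa^2\sin^2\omega_0}\Big[\frac1{(3-\kappa)^2}-1\Big]+O(\eta^2).\tag{SM16}
$$

For generic $\kappa$, the leading terms are nonzero and have the same sign for all these $k$. Thus, for almost all parameters, every monomial (SM14) with $k\ge2$ has nonzero frequency and disappears from $\langle g_4\rangle$.

The term with $k=1$ and $l=N/2-1$ becomes a cubic term, proportional to $z_l\bar z_{-1}\bar z_{-l}+\text{c.c.}$ At $\eta=0$, in the normalization (SM15), all $\nu_k$ equal $2$. The cubic monomial then has coefficient $4$ and frequency $-2$, so its frequency is nonzero almost everywhere.

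The splitting therefore produces a quadratic form in the actions, with meromorphic coefficients. By (SM2), at $\eta=0$ this form is (SM15), with $I_1=Q-\sum_{k\ne1}I_k$, plus

$$
-8\,(I_lI_{-1}+I_lI_{-l}-I_{-1}I_{-l}).
$$

Its matrix is still congruent to the identity mod $2$. Hence $h$ is good almost everywhere.

*The case $N=4$.* Describe the degenerate pair in the basis $(1,0,-1,0)/\sqrt2$, $(0,1,0,-1)/\sqrt2$. The symmetries of the ring act on it by signed permutations. Thus $h$ is a quadratic form in $I_0$, $I_2$, and $Q$, plus a block $a(P+\gamma|S|^2)$ on $\mathbb C^2$. At $\eta=0$ we have $\gamma=0$, and $h$ is proportional to

$$
I_0^2+I_2^2+4I_0I_2+4(I_0+I_2)Q+2P .\tag{SM17}
$$

If $\gamma>-\tfrac12$, split along a coordinate axis. Equation (SM7), with $e=0$ and $A=1$, gives for $P+\gamma|S|^2$

$$
\Delta^\circ=1+y,\qquad \psi=\psi_0(y)\equiv\frac{1+y}2-\frac y{1+y},\qquad y=1+2\gamma .
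$$

If $\gamma<-\tfrac12$, first rotate the basis by $\pi/4$. The block becomes $Q^2-[P-(\gamma+\tfrac12)|S|^2]$. The same splitting then gives $\Delta^\circ=-(1+y)$ and $\psi=1-\psi_0(y)$, now with $y=-2\gamma>0$.

Both expressions for the full determinant are meromorphic on $\mathcal S$, and both have $\Delta^\circ\ne0$ and $\psi=\tfrac12$ at $\gamma=0$. Replacing $P$ by $Q^2/2$ in (SM17) gives the nondegenerate form (SM15) in three variables. Neither determinant vanishes identically, and $\gamma=-\tfrac12$ only on a null set. Hence $h$ is good almost everywhere. This completes the proof of Theorem 1. ∎
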